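\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\phiin}{\phi_{\mathrm{in}}}
\newcommand{\phiout}{\phi_{\mathrm{out}}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Clustering Well-Clustered Graphs at the Optimal Rate\\ under Pure Differential Privacy}
\author{Claude}
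\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery, under edge differential privacy (DP), of $k$ nearly balanced clusters with inner conductance $\phiin$ and outer conductance $\phiout$. He, Fichtenberger and Peng gave an $(\eps,\delta)$-DP algorithm with misclassification ratio $O(k^4\phiout/\phiin^2)$. We give a polynomial-time algorithm that is purely $\eps$-DP, needs a weaker conductance gap, and works at constant average degree. Its ratio is $O(\phiout/\phiin)$ plus a privacy term, which is $e^{-\Omega(\eps\phiin d)}+o(1)$ on large graphs of minimum degree $d$. The first term is optimal even without privacy. The exponent is optimal up to a constant factor, even under $(\eps,\delta)$-DP with small $\delta$, whenever $\phiin$ is constant or parallel edges are allowed.
\end{abstract}

\section{Introduction}

A standard worst-case model for graph clustering assumes that the input consists of a few expanders joined by few edges. Let $G=(V,E)$ have $n$ vertices, $m\ge1$ edges and degrees $d_v$. Write $\vol(S)=\sum_{v\in S}d_v$ and $\cut(S)=|E(S,V\setminus S)|$.

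\begin{definition}[Well-clustered graph]\label{def:wc}
The graph $G$ is \emph{$c$-balanced $(k,\phiin,\phiout)$-clusterable} if $V$ has a \emph{ground truth partition} $C_1,\dots,C_k$ such that, for every $i$, we have $\vol(C_i)\ge c\,\vol(V)/k$, $\cut(C_i)\le\phiout\vol(C_i)$, and
\[
|E(S,C_i\setminus S)|\ge\phiin\min\{\vol(S),\vol(C_i\setminus S)\}\qquad\text{for all }S\subseteq C_i .
\]
\end{definition}

The model goes back to \citet{OT14}. We measure all volumes in $G$, as in the analysis of \citet{HFP24}, who asked how well the clusters can be recovered when the edges are private. Their main theorem gives an $(\eps,\delta)$-DP algorithm with misclassification ratio $O(k^4c^{-2}\phiout/\phiin^2)$ on sufficiently dense graphs with $\phiout/\phiin^2=O(k^{-4})$.

We improve the privacy guarantee, the error and the range of parameters. Put
\[
\psi=\max\Big\{\phiin^2,\frac{\phiin}{\sqrt{\ln n}}\Big\},\qquad
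\kappa=\frac{k\phiin}{c\psi}\le\frac{k}{c\phiin},\qquad
N=\sum_{v\in V}\min\big\{1,\;k\,e^{-\eps\phiin d_v/640}\big\}.
\]
The quantity $N\le n$ is a soft count of the low-degree vertices.

\begin{theorem}\label{thm:main}
There are an absolute constant $K$ and an algorithm with inputs $G$, $k\ge2$ and $c,\phiin,\eps\in(0,1]$ that, on every graph, is $\eps$-DP and runs in time $\poly(n,1/\eps)$, and that has the following guarantee. Let $G$ be $c$-balanced $(k,\phiin,\phiout)$-clusterable with $\phiout\le c\psi/(Kk)$. Suppose that either
\begin{enumerate}
\item[(a)] $m\ge K\,\dfrac{nk\ln k}{c\eps\psi}$ and $1\le t\le n$; or
\item[(b)] the minimum degree is $d\ge K\,\dfrac{\ln k\cdot\ln\kappa}{\eps\phiin}$, $n\ge\kappa^5$ and $1\le t\le\sqrt n$.
\end{enumerate}
Then with probability $1-O(e^{-t})$ the output partition $\{\widehat C_i\}$ satisfies, for some permutation $\sigma$ and all $i\in[k]$,
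\[
\vol(\widehat C_i\triangle C_{\sigma(i)})=O\Big(\frac{\phiout}{\phiin}+\frac kc\cdot\frac{N\ln k+t}{\eps\phiin m}\Big)\cdot\vol(C_{\sigma(i)}).
\]
\end{theorem}

The full trade-off behind the theorem of \citet{HFP24} is their Lemma 4.3. It requires $\phiout=O(c^2\phiin^2/k^4)$, and the range of its regularization parameter is nonempty only if $m/n=\Omega(k^8\log(2/\delta)/(c^4\eps^2\phiin^2))$. Up to constants, these conditions imply our gap condition and (a). Their bound at its best and ours with $N=t=n$ are, respectively,
\[
\frac{k^4}{c^2}\Big(\frac{\phiout}{\phiin^2}+\frac{1}{\eps\phiin}\sqrt{\frac{n\log(2/\delta)}m}\Big)
\qquad\text{and}\qquad
\frac{\phiout}{\phiin}+\frac{k\ln k}{c\eps\phiin}\cdot\frac nm .
\]
In case (b) our privacy term is much smaller. Using $m\ge nd/2$, $k^2/c\le\kappa^2$ and $t=\sqrt n$, the ratio becomes
\begin{equation}\label{eq:rate}
O(\phiout/\phiin)+e^{-\Omega(\eps\phiin d)}+O(n^{-0.3}).
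\end{equation}
The first two terms are necessary.

\begin{theorem}[informal]
On arbitrarily large well-clustered graphs of minimum degree at least $d$, every algorithm has misclassification ratio $\Omega(\phiout/\phiin)$. For small $\delta$, every $(\eps,\delta)$-DP algorithm has ratio $\Omega(\min\{1,ke^{-32\eps\phiin d}\})$ if parallel edges are allowed, and $\Omega(\min\{1,ke^{-4\eps d}\})$ on simple graphs.
\end{theorem}

Thus, for constant $\phiin$ or for multigraphs, \eqref{eq:rate} is the minimax rate as $n\to\infty$, up to the implied constants, and the degree requirement in (b) is within a factor $O(\ln\kappa)$ of necessary. We do not determine the exponent for simple graphs with $\phiin=o(1)$, nor whether the factor $k/c$ in the gap condition is needed. The running time is a large polynomial, and we make no claim of practicality.

Our algorithm first computes a non-private clustering, which we call the \emph{anchor}, and then arranges that the output does not reveal it. We define an energy on fractional labelings that has sensitivity one. It is convex near every labeling, and on every graph its low-energy points lie near the anchor, up to renaming of labels. The anchor therefore only locates a region that the energy already determines, and log-concave sampling is possible there. We use this to sample a noisy vector that is slightly biased towards the true labels. Minimum cuts amplify the bias into a coarse clustering, and a second round of noisy cuts brings the error down to the stated rate.

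\subsection{Related work}

The closest work is that of \citet{HFP24}, which builds on the algorithm of \citet{CCD23} for the two-community stochastic block model. For that model, \citet{CCD23} also give an inefficient pure DP algorithm and a lower bound. \citet{HFP24} adapt the latter to show that pure DP forces error $e^{-O(\eps d)}$ for two clusters. Recent work on block models includes near-linear-time exact recovery under $(\eps,\delta)$-DP \citep{CEK26} and recovery under node privacy \citep{KZ26,MKLZ26}. These utility guarantees are for random inputs.

For worst-case inputs, one can instead cluster a private synthetic graph. \citet{EKK26} preserve all cuts in polynomial time with constant relative error and additive error $O(\eps^{-1}n\log^7n)$. \citet{LM26} reduce this to $O(\eps^{-1}n\log n)$ and prove it optimal. Both algorithms need $\delta>0$. An additive error of this size is vacuous when $m\ll n\log n/\eps$, and otherwise can hide sets of volume $n\log n/(\eps\phiin)$. Theorem~\ref{thm:main} has $\delta=0$ and replaces $n\log n$ by $N\ln k+t$.

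Without privacy, \citet{PSZ15} analyze spectral clustering on well-clustered graphs, and \citet{Sin16} rounds the spectral embedding under a gap condition independent of $k$. It is known that the graph determines its clusters only up to a $\phiout/\poly(\phiin)$ fraction; see, e.g., \citet{FKK25}.

Several of our ingredients are borrowed. Implementing the exponential mechanism \citep{MT07} by log-concave sampling follows \citet{BST14}, and using a convex relaxation as its score follows \citet{HKM22}. Our energy is modelled on the graph Ginzburg--Landau functional \citep{BF12}. Improving clusters by minimum cuts is the approach of \citet{AL08} and \citet{OZ14}. Making a minimum cut private by shifting vertex noise is due to \citet{DMN23}; see also \citet{CDFZ24}. \citet{ACD24} compute $k$ private isolating cuts with an $O(\log^2k)$ overhead, whereas our refinement couples the noise of the $k$ cuts and needs no composition over them.

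\section{Preliminaries}\label{sec:prelim}

We assume $n\ge\max\{3,k\}$ and abbreviate $\phi=\phiin$. Note that $\psi\le\phi$ and $\kappa\ge k/c$. Graphs have no loops. Parallel edges are allowed as long as all degrees are at most $n$. For $z\in\R^V$ let $z(S)=\sum_{v\in S}z_v$, and let $a_+=\max\{a,0\}$. For any $z$, the function $\cut(S)+z(S)$ is minimized by one minimum cut computation. All implied constants are absolute and independent of $K$. We use real arithmetic and exact Laplace samples. Convex programs are described as if solved exactly, and Appendix~\ref{app} accounts for their accuracy.

\subsection{Differential privacy}

Two graphs on $V$ are \emph{neighbors} if they differ in one edge. An algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\mathcal A(G)\in O]\le e^\eps\Pr[\mathcal A(G')\in O]+\delta$ for all neighbors $G,G'$ and all events $O$. It is \emph{$\eps$-DP} if this holds with $\delta=0$. We use the Laplace mechanism, adaptive composition and group privacy in their standard forms \citep{DR14}. The next lemma is the shifting argument of \citet{DMN23}.

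\begin{lemma}[Shifting]\label{lem:shift}
Let $G,G'$ differ in the edge $ab$, and let $S_0$ be the unique minimizer of $\cut_G(S)+\pi(S)$. Let $\pi'$ agree with $\pi$ outside $\{a,b\}$. For $v\in\{a,b\}$, suppose that $\pi'_v\le\pi_v-1$ if $v\in S_0$ and $\pi'_v\ge\pi_v+1$ otherwise. Then $S_0$ is the unique minimizer of $\cut_{G'}(S)+\pi'(S)$.
\end{lemma}
\begin{proof}
If $S$ agrees with $S_0$ on $\{a,b\}$, the excess of its cost over that of $S_0$ is unchanged. Otherwise the new prices raise the excess by at least $1$, and the edge lowers it by at most $1$.
\end{proof}

\subsection{Useful tools}

Let $\cM$ be the set of functions $\rho:V\times V\to[0,1]$ that have the form $\rho(u,v)=\norm{z_u-z_v}_2^2$ and satisfy the triangle inequality. Linear optimization over $\cM$ is a semidefinite program. The following standard consequence of expansion is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:poincare}
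There is an absolute constant $C_0\ge1$ such that, for every cluster $C_i$ in Definition~\ref{def:wc} and every $\rho\in\cM$, some $p\in C_i$ satisfies
$\sum_{u\in C_i}d_u\rho(u,p)\le\frac{C_0}{\psi}\sum_{uv\in E(G[C_i])}\rho(u,v)$.
\end{lemma}

\begin{lemma}[\citealp{AK91,LV06}]\label{lem:logconcave}
Let $U$ be convex and $L$-Lipschitz on $[-M,M]^D$, and let $\tau,\zeta\in(0,1)$. With $\poly(D,L,M,1/\tau,\log(1/\zeta))$ operations and evaluations of $U$ to that many bits, one can sample within total variation distance $\zeta$ of the density proportional to $e^{-U}$, and estimate $\int e^{-U}$ within a factor $e^{\pm\tau}$ with probability $1-\zeta$.
\end{lemma}

\begin{lemma}[\citealp{LST90}]\label{lem:lst}
Given the processing time of every job on every machine, one can find in polynomial time an assignment whose maximum load is at most twice the optimum.
\end{lemma}

Finally, let $r=\lceil8\ln k\rceil$ and fix codewords $g_1,\dots,g_k\in\{\pm1\}^r$ at pairwise Hamming distance at least $r/4$. They can be chosen greedily in time $\poly(k)$, because a Hamming ball of radius $r/4$ covers at most an $e^{-r/8}\le1/k$ fraction of the cube.

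\section{A stable and locally convex energy}\label{sec:energy}

In this section $G$ is arbitrary. Fix weights $w\in[0,n]^V$ with $w(V)>0$, regarded as public, and put
\begin{equation}\label{eq:params}
\eta=10^{-6},\qquad s=\frac{c\,w(V)}{2k},\qquad \alpha=\frac{\psi}{42C_0},\qquad R=\frac{\alpha\eta s}{3000}.
\end{equation}
A \emph{fractional labeling} $x$ gives each vertex $v$ a probability vector $x_v\in\R^k$. A \emph{labeling} $A:V\to[k]$ is the special case in which these are standard basis vectors. For a permutation $\sigma$ of $[k]$, we write $\sigma x$ for the corresponding \emph{relabeling}. Define $\dist(x,y)=\frac12\sum_vw_v\norm{x_v-y_v}_1$, so that $\dist(x,A)=\sum_vw_v(1-x_{v,A(v)})$ for a labeling $A$. Consider the polytopes
\[
\cX=\Big\{x:\ \sum_vw_vx_{vi}\ge s\ \text{ for all }i\Big\},\qquad
\cB(A)=\{x\in\cX:\ \dist(x,A)\le\eta s\}.
\]
Let $\cP$ be the set of row-stochastic $V\times V$ matrices $P$ with
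\[
\sum_uw_uP_{uv}=w_v,\qquad P_{uv}\le w_v/s,\qquad \sum_v\max_uP_{uv}\le k .
\]
The last constraint is that of the $k$-median linear program. The set $\cP$ is convex and contains $P_{uv}=w_v/w(V)$.

Define a double-well function on $[0,1]$ by $\omega(z)=z+z^2$ on $[0,\frac14]$, $\omega(z)=\frac12-3(z-\frac12)^2$ on $[\frac14,\frac34]$, and $\omega(z)=\omega(1-z)$. It is continuously differentiable, vanishes at $0$ and $1$, and satisfies $\omega(z)\ge\min\{z,1-z\}$. For $P\in\cP$ let
\[
Q_P(x)=\sum_{u,v}w_uP_{uv}\norm{x_u-x_v}_2^2,\qquad F_P(x)=7Q_P(x)+\sum_{v,i}w_v\,\omega(x_{vi}).
\]

\begin{lemma}[Local convexity]\label{lem:convex}
For every $P\in\cP$ and every labeling $A$, the function $F_P$ is convex on $\cB(A)$.
\end{lemma}
\begin{proof}
Along a segment, $F_P$ is continuously differentiable and piecewise quadratic. It therefore suffices to check the second derivative at a point $x\in\cB(A)$ interior to a piece, in the direction $h$ of the segment.

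Let $T=\{v:x_{v,A(v)}\le\frac34\}$. Then $w(T)\le4\eta s\le s/10$, so every row of $P$ has mass at least $0.9$ outside $T$. Put $a=\sum_{v\in T}w_v\norm{h_v}_2^2$ and $b=\sum_{v\notin T}w_v\norm{h_v}_2^2$. Multiply $\norm{h_u}_2^2\le2\norm{h_u-h_v}_2^2+2\norm{h_v}_2^2$ by $w_uP_{uv}$ and sum over $u\in T$, $v\notin T$. Since $\sum_{u\in T}w_uP_{uv}\le w_v/10$, we get $0.9a\le2Q_P(h)+0.2b$.

We have $\omega''\ge-6$ everywhere, and $\omega''(x_{vi})=2$ for $v\notin T$. So the second derivative is at least $14Q_P(h)+2b-6a\ge\frac23Q_P(h)+\frac23b\ge0$.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
Given $P\in\cP$, one can compute in polynomial time a labeling $A(P)$ with the following property. If $x\in\cX$ and $F_P(x)\le\gamma\le s/1000$, then $\dist(x,\sigma A(P))\le241\gamma$ for some $\sigma$.
\end{lemma}
\begin{proof}
Form a graph $J$ on $V$ by joining $u$ and $u'$ when their \emph{overlap} $\sum_v\min\{P_{uv},P_{u'v}\}$ exceeds $\frac12$. Find a set $X$ that meets every induced three-vertex path of $J$ and has at most three times the minimum weight, by rounding the covering linear program at $\frac13$. The components of $J-X$ are cliques. Give the $k$ heaviest ones distinct labels, and label all other vertices arbitrarily. This defines $A(P)$.

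Now let $x$ be as in the statement. Let $y(v)$ be a largest coordinate of $x_v$, and let $S_i=y^{-1}(i)$. The other coordinates are at most $\frac12$, so $\sum_i\omega(x_{vi})\ge1-x_{v,y(v)}$. Hence $7Q_P(x)+\dist(x,y)\le\gamma$, and $w(S_i)\ge s-\gamma$.

Put $q_i=\sum_{u\in S_i}w_uP_u(V\setminus S_i)$ and $q=\sum_iq_i$, where $P_u$ is the row of $u$. Using $\norm{x_v-y_v}_2^2\le2(1-x_{v,y(v)})$ and $\sum_uw_uP_{uv}=w_v$,
\[
2q=Q_P(y)\le3\Big(Q_P(x)+2\sum_vw_v\norm{x_v-y_v}_2^2\Big)\le3\big(Q_P(x)+4\,\dist(x,y)\big)\le12\gamma .
\]
Let $b_v=\max_uP_{uv}$. Averaging over $u\in S_j$ gives $b(S_j)\ge1-q_j/w(S_j)$ for all $j$. Since $b(V)\le k$, it follows that $b(S_i)\le1+q/(s-\gamma)\le1.1$ for all $i$.

Call $u\in S_i$ \emph{good} if $P_u(S_i)\ge0.9$. The remaining vertices weigh at most $10q\le60\gamma$. Two good vertices of the same $S_i$ have overlap at least $\sum_{v\in S_i}(P_{uv}+P_{u'v}-b_v)\ge0.7$. Two good vertices of different parts have overlap at most $0.2$. So $J$ induces $k$ disjoint cliques on the good vertices, and therefore $w(X)\le180\gamma$.

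The good vertices of $S_i\setminus X$ weigh at least $s-241\gamma>60\gamma$. They lie in one component of $J-X$, and these $k$ components are distinct. Any other component has no good vertex and weighs at most $60\gamma$. Thus a relabeling of $A(P)$ agrees with $y$ outside a set of weight $240\gamma$.
\end{proof}

We now bring in the graph. The \emph{defect} of $P$ measures how far the edges of $G$ are from dominating it:
\[
\df_G(P)=\max_{\rho\in\cM}\Big[14\alpha\sum_{u,v}w_uP_{uv}\rho(u,v)-\sum_{uv\in E}\rho(u,v)\Big].
\]
Let $P_G$ minimize this convex function over $\cP$. The \emph{anchor} of $G$ is $A_G=A(P_G)$, and the \emph{energy} is
\[
H_G(x)=\max_{P\in\cP}\big[\alpha F_P(x)-\df_G(P)\big]+\min_{P\in\cP}\df_G(P).
\]

\begin{lemma}[Properties of the energy]\label{lem:energy}
The function $H_G$ is invariant under relabeling and convex on every $\cB(A)$. For neighbors $G,G'$ we have $|H_G-H_{G'}|\le1$. Every $x\in\cX$ with $H_G(x)\le6R$ is within distance $\eta s/2$ of a relabeling of $A_G$.
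\end{lemma}
\begin{proof}
Invariance is clear, and convexity follows from Lemma~\ref{lem:convex}. Adding an edge lowers each defect by an amount in $[0,1]$. It thus raises the first term of $H_G$ and lowers the second, each by an amount in $[0,1]$. Finally, $H_G\ge\alpha F_{P_G}$, so Lemma~\ref{lem:rigid} applies with $\gamma=6R/\alpha=\eta s/500$.
\end{proof}

\section{Purely private clustering for well-clustered graphs}

\subsection{The algorithm}

We first define the distribution from which the algorithm samples. Let
\[
\lambda=\begin{cases}R/s&\text{if }n\ln k\le\eps_0R,\\ R/(2w(V))&\text{otherwise,}\end{cases}
\qquad\text{where }\eps_0=\eps/20 .
\]
In both cases $R/(2w(V))\le\lambda\le R/s\le\phi$. A fractional labeling $x$ is encoded by the matrix $\mu(x)\in\R^{V\times r}$ with rows $\mu(x)_v=\lambda w_v\sum_ix_{vi}g_i$. For $Z\in\R^{V\times r}$ with columns $Z^1,\dots,Z^r$, put
\[
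\norm Z=\frac1r\sum_{j}\norm{Z^j}_1,\qquad
D_G(Z)=\frac1r\sum_{j}\max_{S\subseteq V}\Big[|Z^j(S)|-\tfrac14\cut_G(S)\Big].
\]
Informally, $D_G(Z)$ is the part of the noise $Z$ that the edges cannot absorb. It is nonnegative, convex and $1$-Lipschitz in $\norm\cdot$, and it changes by at most $\frac14$ between neighbors. Also $\norm{\mu(x)-\mu(y)}\le2\lambda\,\dist(x,y)$. For a labeling $A$ and $\theta\in\R^{V\times r}$, define
\begin{align}
U_{G,A}(\theta)&=\min_{x\in\cB(A)}\Big[\norm{\theta-\mu(x)}+D_G(\theta-\mu(x))+(H_G(x)-R)_+\Big],\label{eq:U}\\
f_0(\theta)&=e^{-2\eps_0R}\,k^{-n}\sum_{y:V\to[k]}e^{-\eps_0\norm{\theta-\mu(y)}},\qquad
f_{G,A}=\max\big\{f_0,\ e^{-\eps_0U_{G,A}}\big\}.\notag
\end{align}
If $\cB(A)$ is empty, then $U_{G,A}=\infty$. Otherwise $U_{G,A}$ is $2$-Lipschitz, and it is convex because the bracket is jointly convex in $(\theta,x)$. The floor $f_0$ hides the boundary of $\cB(A)$, which depends on the anchor. Let
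\[
p_G=\frac1{k!}\sum_\sigma\frac{f_{G,\sigma A_G}}{\int f_{G,\sigma A_G}} .
\]

\begin{lemma}[Sampling]\label{lem:sample}
In time $\poly(n,1/\eps)$ one can sample $\theta$ within total variation distance $\zeta=\eps_0(ek)^{-n}$ of a distribution whose density lies between $e^{-\eps_0}p_G$ and $e^{\eps_0}p_G$.
\end{lemma}

This follows from Lemma~\ref{lem:logconcave}; see Appendix~\ref{app}. In Algorithm~\ref{alg}, the variables $L_{vi}$ ($v\in V$, $0\le i\le k$) are Laplace with scale $1/\eps_0$, the $\xi_v$ are exponential with mean $1/\eps_0$, and all are independent.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Purely Private Clustering}\label{alg}
Let $w_v$ be $d_v+L_{v0}$ clipped to $[0,n]$, and define $s,R$ by \eqref{eq:params}. If $R<1$, return a fixed partition.\;
Sample $\theta$ by Lemma~\ref{lem:sample}. For $j\in[r]$, let $T_j$ minimize $\cut(S)-\theta^j(S)$.\;
Let $B(v)$ be the index of a codeword nearest to the sign vector that is $+1$ in coordinate $j$ exactly when $v\in T_j$. With probability $e^{-n}$, replace $B$ by a uniformly random labeling.\;
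For $i\in[k]$, put $a_{vi}=\frac\phi4w_v\mathbf 1[B(v)=i]+L_{vi}$ and $\pi_{vi}=\xi_v+\max_{l\ne i}a_{vl}-a_{vi}$. Let $S_i$ minimize $\cut(S)+\sum_{v\in S}\pi_{vi}$.\;
By Lemma~\ref{lem:lst}, split $V\setminus\bigcup_iS_i$ into $V_1,\dots,V_k$ so that $\max_i\frac{w(V_i)}{1+w(B^{-1}(i))}$ is at most twice its minimum. Return $\widehat C_i=S_i\cup V_i$.\;
\end{algorithm}

Every step takes polynomial time. To see that the output is a partition, note that $\pi_{vi}+\pi_{vl}\ge2\xi_v>0$ for $i\ne l$, and that $\cut(S_i\setminus S_l)+\cut(S_l\setminus S_i)\le\cut(S_i)+\cut(S_l)$. If $S_i$ and $S_l$ intersected, removing the intersection from both would lower the sum of their costs. So the $S_i$ are disjoint.

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Privacy of the algorithm}

\begin{lemma}[Stability]\label{lem:stable}
Fix $w$ with $R\ge1$. For all neighbors $G,G'$ we have $p_G\le e^{2.5\eps_0}p_{G'}$. Moreover, $\ln p_G$ is $2\eps_0$-Lipschitz in $\norm\cdot$.
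\end{lemma}
\begin{proof}
The Lipschitz bound holds for $f_0$ and for $e^{-\eps_0U_{G,A}}$ when the latter is nonzero. It is preserved by maxima and mixtures.

For the first claim, we begin by showing that points of high energy do not affect $f_{G,A}$. Every labeling $A$ satisfies
\[
f_0(\theta)\ge\exp\big(-\eps_0(\norm{\theta-\mu(A)}+3R)\big).
\]
Indeed, if $n\ln k\le\eps_0R$, keep only the term $y=A$. Otherwise use $\norm{\mu(y)-\mu(A)}\le2\lambda w(V)=R$ in every term. On the other hand, if $x\in\cB(A)$ and $H_G(x)\ge5R$, the bracket in \eqref{eq:U} is at least
\[
\norm{\theta-\mu(A)}-2\lambda\eta s+4R\ge\norm{\theta-\mu(A)}+3R .
\]
So $f_{G,A}$ and $f_{G',A}$ are unchanged if the minimum in \eqref{eq:U} is restricted to $\cB(A)\cap\Omega$, where
\[
\Omega=\{x\in\cX:\ \min\{H_G(x),H_{G'}(x)\}<5R\}.
\]

Next we find a permutation $\tau$ such that
\begin{equation}\label{eq:same}
\cB(A_G)\cap\Omega=\cB(\tau A_{G'})\cap\Omega .
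\end{equation}
This is trivial if $\Omega$ is empty, so suppose it is not. Both energies are at most $6R$ on $\Omega$. By Lemma~\ref{lem:energy}, each point of $\Omega$ is within $\eta s/2$ of a relabeling of $A_G$ and of a relabeling of $A_{G'}$. In particular, all classes of both anchors weigh at least $s-\eta s/2$, so distinct relabelings of the same anchor are more than $s$ apart.

As $\Omega$ is invariant under relabeling, some point of it is within $\eta s/2$ of $A_G$ itself. Hence $\dist(A_G,\tau A_{G'})\le\eta s$ for some $\tau$. Let $x\in\cB(A_G)\cap\Omega$. Then $x$ is within $2\eta s$ of $\tau A_{G'}$ and within $\eta s/2$ of some $\tau'A_{G'}$. This forces $\tau'=\tau$, so $x\in\cB(\tau A_{G'})$. The reverse inclusion is symmetric, which proves \eqref{eq:same}.

Applying any $\sigma$ to \eqref{eq:same} shows that $f_{G,\sigma A_G}$ and $f_{G',\sigma\tau A_{G'}}$ are given by minima over the same set. The two brackets differ by at most $\frac54$. So the functions are within a factor $e^{1.25\eps_0}$ of each other, and within $e^{2.5\eps_0}$ after normalization. Averaging over $\sigma$ finishes the proof.
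\end{proof}

\begin{lemma}[Privacy]
Algorithm~\ref{alg} is $\eps$-DP.
\end{lemma}
\begin{proof}
Releasing $w$ is $2\eps_0$-DP. Fix $w$ with $R\ge1$, and let $G,G'$ differ in the edge $ab$. The minimizers in Steps 2 and 4 are almost surely unique when the noise has a density.

\emph{Releasing $B$.} Suppose first that $\theta$ has density $p_G$, and fix an outcome $(T_1,\dots,T_r)$. For $v\in\{a,b\}$ and each $j$, add $1$ to $\theta_{vj}$ if $v\in T_j$ and subtract $1$ otherwise. This translation has norm $2$. By Lemma~\ref{lem:shift}, it maps the matrices that produce the outcome on $G$ to matrices that produce it on $G'$. By Lemma~\ref{lem:stable}, the probabilities of the outcome differ by a factor of at most $e^{6.5\eps_0}$.

With the sampler of Lemma~\ref{lem:sample}, the law $q_G$ of the decoded labeling therefore satisfies $q_G(y)\le e^{9\eps_0}q_{G'}(y)+3\zeta$ for every $y$. The uniform replacement gives each labeling an additional probability $(ek)^{-n}$, and $3\zeta\le(e^{9\eps_0}-1)(ek)^{-n}$. This absorbs the additive term in the usual way, so releasing $B$ is $9\eps_0$-DP.

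\emph{Releasing $(S_1,\dots,S_k)$.} Fix $B$ and an outcome. For $v\in\{a,b\}$, increase $\xi_v$ by $1$. If $v\in S_i$, which holds for at most one $i$, also increase $L_{vi}$ by $2$. Then $\pi_{vi}$ falls by $1$ if $v\in S_i$, and rises by at least $1$ otherwise. So Lemma~\ref{lem:shift} applies to all $k$ cuts at once. The translation lowers the noise density by a factor of at most $e^{6\eps_0}$.

Step 5 is post-processing, and the total privacy loss is $17\eps_0\le\eps$.
\end{proof}

\paragraph{Utility of the algorithm}

From now on we assume the hypotheses of Theorem~\ref{thm:main}, with $K$ sufficiently large. Let $\nu=2cm/k$, so that $\vol(C_i)\ge\nu$, and let $x^*$ be the ground truth labeling. Put
\[
M_v=\xi_v+3\max_{0\le i\le k}|L_{vi}|,\qquad \Xi=\sum_v\Big(M_v-\frac{\phi d_v}{8}\Big)_+ .
\]

\begin{lemma}[Excess noise]\label{lem:noise}
With probability at least $1-e^{-t}$, we have $\Xi\le(24N\ln k+8t)/\eps_0\le\eta^3\phi\nu$.
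\end{lemma}
\begin{proof}
A union bound gives $\Pr[M_v>z]\le2ke^{-\eps_0z/4}$. Let $Y_v=\frac{\eps_0}4(M_v-\phi d_v/8)_+$ and $b_v=ke^{-\eps\phi d_v/640}$. Then $\Pr[Y_v>z]\le2b_ve^{-z}$ for $z\ge0$, so
\[
\E e^{Y_v/2}\le1+2b_v\le\exp\big(3\min\{1,b_v\}\ln k\big).
\]
The first inequality follows from independence and Markov's inequality.

For the second, in case (a) we have $N,t\le n$ and $\phi\nu\ge2Kn\ln k/\eps$. In case (b) we have $N,t\le n/\kappa$ and $\phi\nu\ge\phi dn/\kappa=\Omega(Kn\ln k/(\eps\kappa))$.
\end{proof}

Fix values of $L$ and $\xi$ for which Lemma~\ref{lem:noise} holds. Only the randomness of Steps 2 and 3 remains. Since $|w_v-d_v|\le M_v$, every $S\subseteq V$ satisfies
\begin{equation}\label{eq:weights}
|w(S)-\vol(S)|\le\tfrac18\vol(S)+\Xi,\qquad\text{which is at most }\tfrac14\vol(S)\text{ if }\vol(S)\ge\nu/2 .
\end{equation}
Hence $\nu/4\le s\le3\nu/4\le w(C_i)$, $R=\Theta(\psi\nu)$ and $\lambda=\Omega(c\psi/k)$. The gap condition says that $\phiout\vol(V)\le\psi\nu/K$, and so
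\begin{equation}\label{eq:gap}
\phiout\vol(V)\le\min\{R,\ \eta^3\phi\nu\},\qquad\lambda\ge12\phiout .
\end{equation}
Let $\Lambda=\lambda\eta s\le R$. We also have
\begin{equation}\label{eq:Lambda}
\eps_0\Lambda\ \ge\ t+r\Big(\sqrt{2kn}+\sum_ve^{-\eps_0\phi d_v/(4r)}\Big).
\end{equation}
In case (a), $\eps_0R=\Omega(Kn\ln k)$, so $\lambda=R/s$ and $\Lambda=\eta R$, while the right side is $O(n\ln k)$. In case (b), $\nu\ge cnd/k$ gives $\Lambda=\Omega(\psi c^2nd/k^2)=\Omega(\phi dn/\kappa^2)$, so the left side is $\Omega(Kn\ln k/\kappa^2)$. Each of $t$, $\sqrt{kn}$ and the sum over $v$ is then at most $n/\kappa^2$. This proves \eqref{eq:Lambda}. In particular $R\ge1$, and the algorithm does not stop at Step 1.

\begin{lemma}\label{lem:truth}
We have $x^*\in\cX$ and $H_G(x^*)\le R$.
\end{lemma}
\begin{proof}
The first claim is $w(C_i)\ge s$. Let $\rho^*(u,v)$ indicate that $u$ and $v$ lie in different clusters. Then $\rho^*\in\cM$ and $F_P(x^*)=14\sum_{u,v}w_uP_{uv}\rho^*(u,v)$. For every $P$, therefore, $\alpha F_P(x^*)-\df_G(P)$ is at most the number of edges between clusters. By \eqref{eq:gap} this is at most $R/2$.

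Let $P^*_{uv}=w_v/w(C_i)$ if $u,v\in C_i$, and $P^*_{uv}=0$ across clusters. Then $P^*\in\cP$. Given $\rho\in\cM$, choose $p_i\in C_i$ by Lemma~\ref{lem:poincare}. By the triangle inequality, $\rho\le1$, and $w_u\le\frac98d_u+(M_u-\phi d_u/8)_+$,
\[
\sum_{u,v}w_uP^*_{uv}\rho(u,v)\le2\sum_i\sum_{u\in C_i}w_u\rho(u,p_i)\le\frac{3C_0}\psi\sum_{uv\in E}\rho(u,v)+2\Xi .
\]
Since $14\alpha\cdot3C_0/\psi=1$, we get $\df_G(P^*)\le28\alpha\Xi\le R/2$.
\end{proof}

\begin{lemma}\label{lem:theta}
If $\theta$ has density $p_G$, then with probability at least $1-2e^{-t}$ the clusters can be numbered so that $D_G(\theta-\mu(x^*))\le8\Lambda$.
\end{lemma}
\begin{proof}
First let $Z$ have density $e^{-\eps_0\norm Z}/I$, where $I$ is the normalizing constant. Its entries are independent Laplace variables of scale $r/\eps_0$. Any set $S$ differs from a union of clusters by a set $X$ that holds at most half the volume of each cluster, and then $\cut(S)\ge\phi\vol(X)$. Hence
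\[
|Z^j(S)|-\tfrac14\cut(S)\le\sum_i|Z^j(C_i)|+\sum_v\big(|Z_{vj}|-\phi d_v/4\big)_+ .
\]
We have $\E|Z^j(C_i)|\le(r/\eps_0)\sqrt{2|C_i|}$ and $\E(|Z_{vj}|-z)_+=(r/\eps_0)e^{-\eps_0z/r}$. So Cauchy--Schwarz and \eqref{eq:Lambda} give $\E D_G(Z)\le\Lambda$.

Now fix a component $A=\sigma A_G$ of the mixture $p_G$. By Lemmas~\ref{lem:energy} and~\ref{lem:truth}, we can number the clusters so that $\dist(x^*,A)\le\eta s/2$. Every $x\in\cB(A)$ then has $\norm{\mu(x)-\mu(x^*)}\le3\Lambda$. Writing $Z=\theta-\mu(x^*)$ and using $H_G(x^*)\le R$, we obtain
\[
\norm Z+D_G(Z)-6\Lambda\le U_{G,A}(\theta)\le\norm Z+D_G(Z).
\]
The upper bound and Jensen's inequality give $\int f_{G,A}\ge Ie^{-\eps_0\Lambda}$. By the lower bound, the integral of $f_{G,A}$ over $\{D_G(Z)>8\Lambda\}$ is at most
\[
\int f_0+Ie^{-2\eps_0\Lambda}=I\big(e^{-2\eps_0R}+e^{-2\eps_0\Lambda}\big)\le2Ie^{-2\eps_0\Lambda}.
\]
The ratio is at most $2e^{-\eps_0\Lambda}\le2e^{-t}$.
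\end{proof}

\begin{lemma}[Coarse clustering]\label{lem:coarse}
With probability $1-O(e^{-t})$, the clusters can be numbered so that $W=\{v:B(v)\ne x^*(v)\}$ has volume at most $\nu/100$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:sample} and~\ref{lem:theta}, with the stated probability $Z=\theta-\mu(x^*)$ satisfies $D_G(Z)\le8\Lambda$ and Step 3 makes no replacement.

Fix $j$. Let $z=Z^j$, let $D_j=\max_S[|z(S)|-\frac14\cut(S)]$, and let $S^*$ be the union of the clusters $C_i$ with $g_{ij}=1$. Up to an additive constant, the function that $T=T_j$ minimizes is
\[
\cut(S)+\lambda w(S\triangle S^*)-z(S).
\]
Let $Y$ be a union of clusters. Let $e_Y$ count the edges cut by $T$ that lie inside a cluster of $Y$, and put $o_Y=\sum_{C_i\subseteq Y}\cut(C_i)\le\phiout\vol(Y)$. The set $T'=(T\setminus Y)\cup(S^*\cap Y)$ satisfies $\cut(T')\le\cut(T)-e_Y+o_Y$ and
\[
z(T)-z(T')=z(T\cap Y)-z(S^*\cap Y)\le2D_j+\tfrac14(e_Y+2o_Y).
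\]
Comparing the costs of $T$ and $T'$ gives
\begin{equation}\label{eq:compare}
\tfrac34e_Y+\lambda w\big((T\triangle S^*)\cap Y\big)\le\tfrac32\phiout\vol(Y)+2D_j .
\end{equation}
We apply this twice. First let $Y$ consist of the clusters in which $T\triangle S^*$ has more than half the volume. By \eqref{eq:weights}, the weight in \eqref{eq:compare} is at least $\frac38\vol(Y)$. Since $\lambda\ge12\phiout$, we get $\vol(Y)\le8D_j/\lambda$. Next, taking $Y=V$ gives $e_V\le2\phiout\vol(V)+3D_j$. In the clusters where $T\triangle S^*$ has at most half the volume, its total volume is at most $e_V/\phi$. Using $\lambda\le\phi$ and \eqref{eq:gap}, we conclude that
\[
\vol(T\triangle S^*)\le11D_j/\lambda+2\eta^3\nu .
\]
The average of the right side over $j$ is at most $88\eta s+2\eta^3\nu$. A vertex of $W$ has at least $r/8$ wrong coordinates, so $\vol(W)\le8(88\eta s+2\eta^3\nu)\le\nu/100$.
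\end{proof}

\begin{lemma}[Utility]\label{lem:utility}
Let $\beta=\phiout/\phi+\Xi/(\phi\nu)$. If $\vol(W)\le\nu/100$, then $\vol(\widehat C_i\triangle C_i)=O(\beta)\vol(C_i)$ for all $i$.
\end{lemma}
\begin{proof}
Fix $i$ and let $X=S_i\triangle C_i$. The price $\pi_{vi}$ is within $M_v$ of $-\phi d_v/4$ if $B(v)=i$, and within $M_v$ of $\phi d_v/4$ otherwise. When we pass from $C_i$ to $S_i$, each $v\in X\setminus W$ therefore adds at least $\phi d_v/4-M_v$ to the total price. Each $v\in X\cap W$ adds at least $-\phi d_v/4-M_v$. Since $\sum_{v\in X}M_v\le\frac\phi8\vol(X)+\Xi$, the optimality of $S_i$ gives
\begin{equation}\label{eq:refine}
\cut(S_i)+\tfrac\phi8\vol(X)-\tfrac\phi2\vol(X\cap W)\le\cut(C_i)+\Xi .
\end{equation}
Dropping $\cut(S_i)$ yields $\vol(X)\le4\vol(W)+16\eta^3\nu\le\nu/2$. So $X$ holds at most half the volume of every cluster, and hence $\cut(S_i)\ge\phi\vol(X)$. Substituting this and $\vol(X\cap W)\le\vol(X)$ into \eqref{eq:refine} gives
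\[
\vol(S_i\triangle C_i)\le2(\cut(C_i)+\Xi)/\phi\le2\beta\vol(C_i).
\]

It remains to treat Step 5. The unassigned vertices of $C_i$ lie in $S_i\triangle C_i$, so by \eqref{eq:weights} they weigh $O(\beta)\vol(C_i)$. Also $1+w(B^{-1}(i))=\Theta(\vol(C_i))$. Returning each unassigned vertex to its true cluster thus has objective value $O(\beta)$. Hence $w(V_i)=O(\beta)\vol(C_i)$, and \eqref{eq:weights} gives $\vol(V_i)\le\frac87(w(V_i)+\Xi)=O(\beta)\vol(C_i)$.
\end{proof}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:noise}, \ref{lem:coarse} and~\ref{lem:utility}, since $\nu=2cm/k$. \qed

\begin{remark}[Exact recovery]
Suppose in addition that every vertex $v$ has at most $\phi d_v/4$ edges leaving its cluster, and that all degrees are at least $K\ln n/(\eps\phi)$. An edge leaving $C_i$ is also cut by $S_i$ unless it meets $X$, so $\cut(S_i)\ge\cut(C_i)+\frac34\phi\vol(X)$. Then \eqref{eq:refine} gives $\frac38\phi\vol(X)\le\Xi$. As $\Pr[\Xi>0]\le2N=O(1/n)$, the algorithm returns exactly the ground truth with probability $1-O(1/n)$.
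\end{remark}

\section{Lower bound}

Define the \emph{error} of a partition as $\min_\sigma\sum_i\vol(\widehat C_i\setminus C_{\sigma(i)})/\vol(V)$. It satisfies the triangle inequality and is at most the per-cluster ratio bounded in Theorem~\ref{thm:main}. There is an absolute constant $h\in(0,1)$ such that, for all $d\ge3$ and all large even $p$, some simple $d$-regular graph on $p$ vertices has conductance at least $h$ \citep{Bol88}.

\begin{theorem}\label{thm:lower}
Let $k\ge2$, $1/d\le\phiin\le h/6$ and $0\le\phiout\le\phiin$. For infinitely many $n$, the following bounds hold for the worst-case expected error on $n$-vertex $1$-balanced $(k,\phiin,\phiout)$-clusterable graphs with degrees in $[d,3d]$.
\begin{enumerate}
\item[(i)] Every algorithm has error $\Omega(\phiout/\phiin)$ with respect to some ground truth, even on simple graphs.
\item[(ii)] Let $b=32\phiin d$ if parallel edges are allowed, and $b=4d$ otherwise. Every $(\eps,\delta)$-DP algorithm with $\delta\le e^{-b\eps}/(2b)$ has error $\Omega(\min\{1,ke^{-b\eps}\})$.
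\end{enumerate}
\end{theorem}
\begin{proof}
Take $k$ copies of the above expander, called \emph{cores}, each indexed by $\mathbb Z_p$. We attach \emph{satellites}, each having $q$ vertices with $a$ attaching edges per vertex. They come in three types:
\begin{itemize}
\item type I is a clique with $q=d+1$, and $a=\lceil3\phi d\rceil\le4\phi d$;
\item type II is a pair of vertices joined by $d$ parallel edges, so $q=2$, and $a=\lceil3\phi d\rceil$;
\item type III is a single vertex, so $q=1$, and $a=d$.
\end{itemize}
In all cases $3\phi d\le a\le d$. Let $p$ be a large multiple of $2q$, and create $p/q$ groups of $k$ satellites of one type. The vertices of each satellite in group $j$ have positions $(j-1)q+1,\dots,jq$. To attach a satellite to a core, join its vertex in position $z$ to the core vertices $z+1,\dots,z+a$. A cluster consists of a core and one attached satellite from each group. No satellite will be attached to more than two cores, and no core to more than two satellites of a group, so all degrees lie in $[d,3d]$.

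We check the inner conductance. Let $S$ be a subset of a cluster with $n_1$ core vertices and $n_2$ satellite vertices. After complementing, we may assume $n_1\le p/2$. Suppose it cuts $e_1$ core edges and $e_2$ attaching edges of the cluster. Then $e_1\ge hdn_1$ and $an_2\le e_2+an_1$. So
\[
\vol(S)\le3d(2n_1+e_2/a)\le6e_1/h+3de_2/a\le(e_1+e_2)/\phi .
\]

(i) Use type I, and attach the $i$th satellite of every group to core $i$. In $J=\lfloor\phiout dp/(2aq)\rfloor\le p/q$ of the groups, also attach it to core $i+1\bmod k$. Placing all doubly attached satellites with their first core, or all with their second, gives two $1$-balanced partitions. In both, each cluster has $2aqJ\le\phiout dp$ outgoing edges, so both are ground truths. Each cluster of the first has volume at least $Jqd$ outside any one cluster of the second. As $\vol(V)\le6dkp$, their distance is at least $Jq/(6p)=\Omega(\phiout/\phi)$. Any random output has expected distance at least half of this from one of them.

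(ii) Use type II if parallel edges are allowed and type III otherwise. Match the satellites of each group to the cores by an independent uniform bijection. The clusters are then the connected components. Exchanging two satellites of a group changes $4qa\le b$ edges.

Post-process the output by matching its parts to the cores so as to misplace the fewest core vertices. This does not use the bijections. Suppose that some matching misplaces $\ell$ vertices in total. Ours then misplaces at most $\ell$ core vertices. If the two matchings differ on a core, each of its vertices is misplaced by one of them, so they differ on at most $2\ell/p$ cores. Clusters have $2p$ vertices, so ours misplaces at most $5\ell$ vertices. Half of all vertices lie in satellites, and degrees are within a factor $3$. It thus suffices to bound from below the probability $u$ that a fixed satellite vertex is misplaced.

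Let $\hat z$ be the core assigned to this vertex. Let $z_1$ be the true core of its satellite, and let $z_2,\dots,z_k$ be those of the other satellites in its group. Exchanging $z_1$ and $z_l$ preserves the input distribution, so group privacy gives
\[
\Pr[\hat z=z_1]\le e^{b\eps}\Pr[\hat z=z_l]+be^{b\eps}\delta\le e^{b\eps}\Pr[\hat z=z_l]+\tfrac12 .
\]
Summing over $l\ge2$ yields $(k-1)(\frac12-u)\le e^{b\eps}u$. Hence $u\ge\frac{k-1}{2(k-1+e^{b\eps})}=\Omega(\min\{1,ke^{-b\eps}\})$.
\end{proof}

\appendix
\section{Deferred proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
Write $C=C_i$, and put $a(\rho)=\sum_{u,v\in C}d_ud_v\rho(u,v)/\vol(C)$ and $b(\rho)=\sum_{uv\in E(G[C])}\rho(u,v)$. If $p$ is drawn from $C$ proportionally to its degree, the expectation of $\sum_{u\in C}d_u\rho(u,p)$ is $a(\rho)$. So it suffices to show $a(\rho)=O(b(\rho)/\psi)$.

Add loops to $G[C]$ to restore the degrees of $G$. By Cheeger's inequality, the resulting graph has spectral gap at least $\phi^2/2$. Applying this to each coordinate of the vectors representing $\rho$ gives $a(\rho)\le4b(\rho)/\phi^2$.

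Definition~\ref{def:wc} gives $a\le2b/\phi$ for cut metrics, and hence for all $\ell_1$ metrics. Every $n$-point metric of negative type embeds into $\ell_2$, and thus into $\ell_1$, with distortion $O(\sqrt{\ln n})$ \citep{CNR25}. Therefore also $a(\rho)=O(\sqrt{\ln n}\,b(\rho)/\phi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
\emph{Evaluation.} The defect is the value of a semidefinite program. For fixed $x$, the function $\alpha F_P(x)-\df_G(P)$ is concave in $P$, so $H_G(x)$ is given by two convex programs over the polytope $\cP$. The value $D_G(Z)$ takes $2r$ minimum cuts, and $U_{G,A}(\theta)$ is a convex program over the polytope $\cB(A)$. The nesting has constant depth, and all Lipschitz constants are $\poly(n)$. The ellipsoid method therefore evaluates each of these to $b$ bits in time $\poly(n,b)$ on arguments of polynomial magnitude \citep{GLS88}.

It is enough to compute $P_G$ with defect within $R/10$ of the minimum. The proof of Lemma~\ref{lem:energy} then uses $\gamma=6.1R/\alpha$, and still $241\gamma\le\eta s/2$.

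\emph{Sampling.} Draw $\sigma$ uniformly, and put $A=\sigma A_G$, $U=U_{G,A}$ and $f_1=e^{-\eps_0U}$. The function $f_0$ is a product over the vertices of mixtures of $k$ Laplace densities, up to a known constant. So it can be evaluated, integrated and sampled exactly. This settles the case $\cB(A)=\emptyset$.

Otherwise, $\norm\theta-\lambda w(V)\le U(\theta)\le\poly(n)+2\norm\theta$. A cube of side $\poly(n,1/\eps,\log(1/\zeta'))$ thus carries all but a $\zeta'$ fraction of $\int f_1$, and Lemma~\ref{lem:logconcave} applies. Use it to obtain an estimate $\chi\int f_1$ with $\chi\in[e^{-\eps_0},e^{\eps_0}]$. Propose $\theta$ from the mixture proportional to $f_0+\chi f_1$, and accept it with probability $\max\{f_0,f_1\}/(f_0+f_1)\ge\frac12$.

The accepted point has density proportional to $f_{G,A}\cdot(f_0+\chi f_1)/(f_0+f_1)$. The second factor lies between $1$ and $\chi$, so this density is within a factor $e^{\pm\eps_0}$ of $f_{G,A}/\int f_{G,A}$. Averaging over $\chi$ and $\sigma$ gives a density within $e^{\pm\eps_0}$ of $p_G$.

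We stop after $O(\log(1/\zeta))$ proposals. Stopping, truncation, failure of the estimate, inexact sampling and inexact acceptance probabilities can each be made to cost at most $\zeta/5$ in total variation. Since $\log(1/\zeta)=O(n\ln k+\ln(1/\eps))$, the running time is $\poly(n,1/\eps)$.
\end{proof}

\end{document}
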